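\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}

\begin{document}
\title[Collision-induced breakage: a short existence proof]{A short existence proof for the collision-induced breakage equation with dominating coagulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The four existence theorems of Giri and Lauren\c{c}ot for the collision-induced breakage and coagulation equation are obtained from one short argument, under weaker assumptions. The approximate solutions are the iterates of an explicit map, and three applications of Gronwall's lemma give their weak compactness in $L^1$. The proof needs neither the well-posedness of a truncated equation nor the de la Vall\'ee Poussin theorem, and it treats singular and locally bounded collision kernels together.
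\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Consider particles which are described by their volume and interact in pairs. Particles of volumes $x$ and $y$ collide at rate $K(x,y)$. With probability $E(x,y)$ they merge. Otherwise their total volume is shared among fragments, whose volumes $z$ have density $b(z,x,y)$. The size distribution $f=f(t,x)\ge0$ then solves the \emph{collision-induced breakage and coagulation equation}
\begin{equation}\label{eq}
\partial_t f=Qf \ \text{ in } (0,\infty)^2\,,\qquad f(0)=f^{in}\,,
\end{equation}
where
\begin{align*}
Qg(z):={}&\frac12\int_0^z (EK)(z-y,y)\,g(z-y)g(y)\,dy\\
&+\frac12\int_0^\infty\!\!\int_0^\infty b(z,x,y)\,((1-E)K)(x,y)\,g(x)g(y)\,dydx\\
&-g(z)\int_0^\infty K(z,y)g(y)\,dy\,.
\end{align*}
Throughout, $K$, $E$, and $b$ are measurable, non-negative, and symmetric in $(x,y)$, and
\begin{equation}\label{mass}
E\le1\,,\qquad b(z,x,y)=0\ \text{ for } z>x+y\,,\qquad \int_0^\infty z\,b(z,x,y)\,dz=x+y\,.
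\end{equation}

Weak solutions to \eqref{eq} with unbounded kernels were constructed by Barik and Giri \cite{BaGia,BaGib}. Giri and Lauren\c{c}ot \cite{GiLa21} then allowed a singularity $(xy)^{-\alpha}$ in $K$, provided that small particles merge with sufficiently high probability. Their proof follows the weak compactness method of Stewart \cite{Stew89}. It starts from Walker's well-posedness theory \cite{Walk02} for a truncated equation and rules out blowup. For mass conservation it uses a refined de la Vall\'ee Poussin theorem and several inequalities for convex functions with concave derivative. The case $\alpha=0$ is split into three further theorems. Each of them propagates a weight which is unbounded at zero, and one needs a second theorem of de la Vall\'ee Poussin type. Later work on collision-induced breakage \cite{Ali26,JaGi24} also proceeds through truncated equations, and we know of no other proof of the results of \cite{GiLa21}.

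We stay within the weak compactness method, but three changes make these tools and case distinctions unnecessary.
\begin{itemize}
\item If $K$ is capped at $n\min\{x,y\}/\varrho$, where $\varrho$ is the total mass, then no particle collides at a rate above $n$. An explicit Euler step of length $1/n$ therefore preserves both sign and mass. It can be iterated indefinitely, so there is no approximate equation to solve.
\item The explicit weight $x(1+\min\{x,L\})$ obeys a linear and \emph{homogeneous} estimate, uniformly in $L$. Dividing by $L$ controls the mass at infinity, and letting $L\to\infty$ controls the second moment.
\item Gronwall's lemma is applied to the \emph{limit} of the modulus of uniform integrability. Collisions with a very small particle are bounded by this same modulus, so they need no estimate of their own when $\alpha=0$.
\end{itemize}

These devices have antecedents. Explicit schemes are combined with weak compactness in \cite{LaMi02,BoFi08} for coagulation with linear fragmentation, and in \cite{BaKu24} for collisional breakage on a bounded range of sizes. Direct estimates of the mass tail go back to Ball and Carr \cite{BaCa90}, and truncating a moment is common practice. Gronwall's lemma for a measure of weak non-compactness is classical for differential equations in Banach spaces \cite{CLM78}. Two ingredients are taken over as they stand. One is the convexity inequality behind Lemma~\ref{lem1}, from \cite[Lemma~3.2]{GiLa21}. The other is Stewart's translation argument for the coagulation term in Lemma~\ref{lem3}, in the weighted form of \cite{CCWa15,GiLa21}.

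\medskip

We turn to the assumptions. Fix $\alpha\ge0$ and set
\begin{equation*}
v(x):=\max\{1,x^{-\alpha}\}\,,\qquad w(x):=\max\{x,x^{-\alpha}\}\,,\qquad U(x):=x+x^{-2\alpha}\,.
\end{equation*}
The conditions on $K$ are those of \cite{GiLa21}. We always assume that
\begin{equation}\label{K}
K(x,y)\le k_1w(x)w(y)\,,\qquad (x,y)\in(0,\infty)^2\,.
\end{equation}
For large volumes, either
\begin{equation}\label{Ksub}
K(x,y)\le
\begin{cases}
r(x)y^{-\alpha}\,, & x>1>y\,,\\
r(x)r(y)\,, & x,y>1\,,
\end{cases}
\end{equation}
for a function $r\ge1$ such that $r(x)/(1+x)$ is bounded and tends to zero as $x\to\infty$, or
\begin{equation}\label{Klin}
K(x,y)\le k_2(x+y)\,,\qquad (x,y)\in(1,\infty)^2\,.
\end{equation}
For $b$, we ask that there be $\beta\ge1$ with
\begin{equation}\label{bmom}
\int_0^\infty z^{-2\alpha}b(z,x,y)\,dz\le\beta(x+y)^{-2\alpha}\,,\qquad (x,y)\in(0,\infty)^2\,,
\end{equation}
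and that, for each $L>1$,
\begin{equation}\label{bui}
\omega_L(\delta):=\sup\left\{\int_A v(z)b(z,x,y)\,dz\ :\ |A|\le\delta\,,\ \frac1L<x,y<L\right\}\xrightarrow[\delta\to0]{}0\,.
\end{equation}
For small volumes, either coagulation dominates,
\begin{subequations}
\begin{equation}\label{doma}
(\beta-1)E(x,y)\ge\beta-2^{1+2\alpha}\,,\qquad (x,y)\in(0,1)^2\,,
\end{equation}
or collisions are rare,
\begin{equation}\label{domb}
\alpha=0\quad\text{and}\quad K(x,y)\le k_0(x+y)\,,\qquad (x,y)\in(0,1)^2\,.
\end{equation}
\end{subequations}

The results are stated and compared with \cite{GiLa21} in Section~\ref{sec2}. Existence is proved in Section~\ref{sec3} and uniqueness in Section~\ref{sec4}.

\medskip

\noindent\textbf{Notation.} We write $M_\phi(g):=\int_0^\infty\phi g\,dx$. For a weight $V$, we set $X_V:=L^1((0,\infty),V(x)dx)$, with positive cone $X_V^+$. For the weight $x^m$ we write $M_m$ and $X_m$. Thus $X_U=X_{-2\alpha}\cap X_1$ and $X_v=X_{-\alpha}\cap X_0$. We also set
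\begin{gather*}
\Delta:=\{(x,y):0<y<x\}\,,\qquad \Delta_L:=\{(x,y):1/L<y<x<L\}\,,\\
\I(H,g):=\iint_\Delta H(x,y)g(x)g(y)\,dydx\,,\\
\zeta_\phi(x,y):=E(x,y)\phi(x+y)+(1-E(x,y))\int_0^\infty\phi(z)b(z,x,y)\,dz-\phi(x)-\phi(y)\,.
\end{gather*}
Test functions and sets are measurable, and inequalities in $(x,y)$ hold almost everywhere.

\section{Main results}\label{sec2}

As in \cite{GiLa21}, a \emph{global weak solution} to \eqref{eq} is a weakly continuous map $f:[0,\infty)\to X_{-\alpha}$ which belongs to $L^\infty((0,T),X_U^+)$ for all $T>0$ and satisfies
\begin{equation}\label{weak}
M_\phi(f(t))=M_\phi(f^{in})+\int_0^t\I(\zeta_\phi K,f(s))\,ds\,,\qquad t>0\,,\ \phi\in L^\infty(0,\infty)\,.
\end{equation}
By symmetry, the integral over $\Delta$ in \eqref{weak} is half the integral over $(0,\infty)^2$.

\begin{theorem}[Existence]\label{th1}
Let $\alpha\ge0$ and $f^{in}\in X_{-2\alpha}\cap X_1^+$. Assume \eqref{mass}, \eqref{K}, \eqref{bmom}, \eqref{bui}, and one of \eqref{doma} and \eqref{domb}.
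\begin{itemize}
\item[(a)] Under \eqref{Ksub}, there is a global weak solution $f$ to \eqref{eq} with $M_1(f(t))\le M_1(f^{in})$ for all $t\ge0$.
\item[(b)] Under \eqref{Klin}, there is a global weak solution $f\in C([0,\infty),X_1)$ to \eqref{eq} with $M_1(f(t))=M_1(f^{in})$ for all $t\ge0$.
\item[(c)] If \eqref{Klin} holds and $f^{in}\in X_2$, then the solution constructed in \textup{(b)} belongs to $L^\infty((0,T),X_2)$ for all $T>0$.
\end{itemize}
In each case, $f$ is locally Lipschitz continuous from $[0,\infty)$ to $X_v$.
\end{theorem}

Theorem~\ref{th1} contains the four existence theorems of \cite{GiLa21}. All four assume that
\begin{equation*}
\int_A z^{-\alpha}b(z,x,y)\,dz\le\omega(|A|)\,(x+y)^{-\alpha}\big(x^{-\theta}+y^{-\theta}\big)
\end{equation*}
for some $\theta\in(0,1)$ and some non-decreasing $\omega$ with $\omega(0+)=0$. Since $v(z)\le(2L)^\alpha z^{-\alpha}$ for $z\le2L$, this gives $\omega_L(\delta)\le2L^{2\alpha+\theta}\omega(\delta)$, hence \eqref{bui}. All four also assume \eqref{bmom}. The correspondence is as follows.
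\begin{itemize}
\item \cite[Theorem~2.1]{GiLa21} is the case $\alpha\in(0,1/2)$ with \eqref{doma}. Its restriction $\theta\le\alpha$ is not needed.
\item \cite[Theorems~2.2 and~2.3]{GiLa21} are the case $\alpha=0$ with \eqref{doma}.
\item \cite[Theorem~2.5]{GiLa21} assumes $K\le k_0(x+y)$ on $(0,\infty)^2$. This gives \eqref{K}, \eqref{Klin}, and \eqref{domb} with $\alpha=0$.
\end{itemize}
The last three theorems also require a bound on the moment of order $-\theta$ of $b$, and two of them require $f^{in}\in X_{-\theta}$. Neither condition is needed here.

For completeness we include the uniqueness result \cite[Theorem~2.6]{GiLa21}, for which we claim no new idea.

\begin{theorem}[Uniqueness]\label{th2}
Let $\alpha\ge0$ and $f^{in}\in X_{-2\alpha}\cap X_2^+$. Assume \eqref{mass}, \eqref{K}, and that there is $B\ge1$ with
\begin{equation}\label{buniq}
\int_0^1z^{-\alpha}b(z,x,y)\,dz\le B\,v(x+y)\,,\qquad(x,y)\in(0,\infty)^2\,.
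\end{equation}
Then at most one global weak solution to \eqref{eq} belongs to $L^\infty((0,T),X_{-2\alpha}\cap X_2)$ for all $T>0$.
\end{theorem}

\section{Existence}\label{sec3}

Apart from Gronwall's lemma and basic measure theory, we use only the Dunford--Pettis theorem, see \cite[Chapter~2]{FoLe07}: \emph{a bounded sequence $(g_n)$ in $L^1(0,\infty)$ has a weakly convergent subsequence if}
\begin{equation*}
\lim_{R\to\infty}\sup_n\int_R^\infty|g_n|\,dx=0\quad\text{and}\quad
\lim_{\delta\to0}\,\sup_n\sup_{\substack{A\subset(0,R)\\|A|\le\delta}}\int_A|g_n|\,dx=0\ \text{ for all } R>1\,.
\end{equation*}

We work under the assumptions of Theorem~\ref{th1} and may suppose that $\varrho:=M_1(f^{in})>0$. Fix an arbitrary $T>0$. In all estimates, $s,t\in[0,T]$ and $n\ge1$, and $C$ depends only on $\alpha$, $K$, $\beta$, $f^{in}$, and $T$.

We first record some pointwise bounds. The weight $v$ is non-increasing, $w(x)=\max\{1,x\}v(x)$, and $1\le v\le w\le vw\le U$. Hence \eqref{K} gives
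\begin{equation}\label{KU}
K\le k_1\max\{1,x\}U(y)\quad\text{and}\quad v(y)K\le k_1U(x)U(y)\quad\text{ on }\Delta\,.
\end{equation}
If $\phi\ge0$ and $z^{-m}\phi(z)$ is non-decreasing, then $\phi(z)\le\phi(x+y)(x+y)^{-m}z^m$ for $z\le x+y$. By \eqref{mass} and \eqref{bmom}, it follows that
\begin{equation}\label{frag}
\int_0^\infty\phi(z)b(z,x,y)\,dz\le
\begin{cases}
\phi(x+y)&\text{if $\phi(z)/z$ is non-decreasing,}\\
\beta\phi(x+y)&\text{if $z^{2\alpha}\phi(z)$ is non-decreasing.}
\end{cases}
\end{equation}
The second case applies to $\phi=1$, $\phi=v$, and $\phi=U$.

\subsection{Approximation}

Let $Q_n$ be the operator $Q$ with $K$ replaced by
\begin{equation*}
K_n(x,y):=\min\left\{K(x,y),\frac{nx}{\varrho},\frac{ny}{\varrho}\right\}\,,
\end{equation*}
and let $g\in\mathcal{S}:=\{g\in X_U^+:M_1(g)=\varrho\}$. We have $U(x+y)\le U(x)+U(y)$ and $(U(x)+U(y))K_n\le 2nU(x)U(y)/\varrho$. By \eqref{frag} and Fubini's theorem, the three terms of $Q_ng$ therefore belong to $X_U$, and
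\begin{equation*}
M_\phi(Q_ng)=\I(\zeta_\phi K_n,g)\quad\text{ whenever $\phi/U$ is bounded.}
\end{equation*}
In particular, $M_1(Q_ng)=0$ by \eqref{mass}. Moreover, $\int_0^\infty K_n(x,y)g(y)\,dy\le n$, so that $Q_ng\ge-ng$. Thus the map
\begin{equation*}
g\longmapsto g+\frac1nQ_ng
\end{equation*}
sends $\mathcal{S}$ into itself. Let $f_n(t)\in\mathcal{S}$ be the result of applying it $\lfloor nt\rfloor$ times to $f^{in}$. Summing over the steps gives, whenever $\phi/U$ is bounded,
\begin{equation}\label{weakn}
M_\phi(f_n(t))=M_\phi(f^{in})+\int_0^{\lfloor nt\rfloor/n}\I(\zeta_\phi K_n,f_n(s))\,ds\,.
\end{equation}
Since $0\le K_n\le K$, any $H\ge0$ with $\zeta_\phi K\le H$ on $\Delta$ satisfies
\begin{equation}\label{main}
M_\phi(f_n(t))\le M_\phi(f^{in})+\int_0^t\I(H,f_n(s))\,ds\,.
\end{equation}

\subsection{Estimates}

We use \eqref{main} with three test functions.

\begin{lemma}\label{lem1}
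There holds $M_U(f_n(t))\le C$.
\end{lemma}

\begin{proof}
By \eqref{mass}, \eqref{bmom}, and the convexity of $x\mapsto x^{-2\alpha}$,
\begin{equation*}
\zeta_U(x,y)\le\big[\beta-(\beta-1)E(x,y)-2^{1+2\alpha}\big](x+y)^{-2\alpha}\,.
\end{equation*}
Let $(x,y)\in\Delta$. If $x>1$, then $\zeta_U\le\beta$ and $K\le k_1xU(y)$. If $x<1$, then $\zeta_U\le0$ under \eqref{doma}, and $\zeta_UK\le2\beta k_0x$ under \eqref{domb}. In all cases $\zeta_UK\le CxU(y)$, so \eqref{main} gives
\begin{equation*}
M_U(f_n(t))\le M_U(f^{in})+C\varrho\int_0^tM_U(f_n(s))\,ds\,.
\end{equation*}
Gronwall's lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem2}
Assume \eqref{Klin}. For $L>1$, set $x_L:=\min\{x,L\}$ and $\psi_L(x):=x(1+x_L)$. Then
\begin{equation*}
M_{\psi_L}(f_n(t))\le CM_{\psi_L}(f^{in})\,.
\end{equation*}
\end{lemma}

\begin{proof}
The first case of \eqref{frag} gives
\begin{equation*}
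\zeta_{\psi_L}\le\psi_L(x+y)-\psi_L(x)-\psi_L(y)=x\big[(x+y)_L-x_L\big]+y\big[(x+y)_L-y_L\big]\,.
\end{equation*}
The first bracket is at most $y_L$ and vanishes unless $x=x_L$. The second is symmetric, so $\zeta_{\psi_L}\le2x_Ly_L\le 2x_Ly$. On $\Delta$ we also have $yK\le C(1+x)U(y)$, by \eqref{KU} if $y<1$ and by \eqref{Klin} if $y>1$. Therefore
\begin{equation*}
\zeta_{\psi_L}K\le Cx_L(1+x)U(y)\le C\psi_L(x)U(y)\,.
\end{equation*}
We conclude by \eqref{main}, Lemma~\ref{lem1}, and Gronwall's lemma.
\end{proof}

\begin{corollary}\label{cor}
Under either \eqref{Ksub} or \eqref{Klin},
\begin{equation*}
\varepsilon(L):=\sup_{n,t}\,\I\big(K\mathbf{1}_{\{x>L\}},f_n(t)\big)\xrightarrow[L\to\infty]{}0\,.
\end{equation*}
\end{corollary}

\begin{proof}
Under \eqref{Ksub}, $K\le Cr(x)U(y)$ for $x>1$, so that $\varepsilon(L)\le C\varrho\sup_{x>L}r(x)/x$ by Lemma~\ref{lem1}. Under \eqref{Klin}, note that $\psi_L(x)/L$ is at most $2x$ and tends to zero pointwise. Lemma~\ref{lem2} and dominated convergence then give
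\begin{equation}\label{tail}
\sup_{n,t}\int_L^\infty xf_n(t,x)\,dx\le\frac{C}{L}M_{\psi_L}(f^{in})\xrightarrow[L\to\infty]{}0\,.
\end{equation}
This suffices, because $K\le k_1xU(y)$ for $x>1$.
\end{proof}

\begin{lemma}\label{lem3}
Assume \eqref{Ksub} or \eqref{Klin}, and let $R>1$. For each $t\in[0,T]$,
\begin{equation*}
\Ec(t,\delta):=\sup\left\{\int_Av(x)f_n(t,x)\,dx\ :\ n\ge1\,,\ A\subset(0,R)\,,\ |A|\le\delta\right\}\xrightarrow[\delta\to0]{}0\,.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\Ec$ is bounded by Lemma~\ref{lem1} and non-decreasing in $\delta$. It is measurable in $t$, being a countable supremum of step functions. Let $A\subset(0,R)$ with $|A|\le\delta$ and take $\phi=v\mathbf{1}_A$. Then $\zeta_\phi K\le H_1+H_2$, where
\begin{equation*}
H_1:=K\,v(x)\mathbf{1}_A(x+y)\,,\qquad H_2:=K\int_Av(z)b(z,x,y)\,dz\,.
\end{equation*}
For fixed $y$, the set $\{x>0:x+y\in A\}$ lies in $(0,R)$ and has measure at most $\delta$. On $\Delta\cap\{x<R\}$ we have $K\le k_1RU(y)$ by \eqref{KU}. Integrating first in $x$, we find
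\begin{equation*}
\I(H_1,f_n(s))\le CR\,\Ec(s,\delta)\,.
\end{equation*}

Next let $L>1$. The integral in $H_2$ is at most $\omega_L(\delta)$ on $\Delta_L$, and at most $\beta v(x)$ everywhere by \eqref{frag}. Now $v(x)K\le k_1U(x)v(y)$ if $y<1/L$, while $v(x)K=K$ if $x>L$. As the interval $(0,1/L)$ is admissible in the definition of $\Ec(s,1/L)$, we obtain
\begin{equation}\label{out}
\I\big(v(x)K\mathbf{1}_{\Delta\setminus\Delta_L},f_n(s)\big)\le C\Ec(s,1/L)+\varepsilon(L)\,.
\end{equation}
Also, $\I(K,f_n(s))\le C$ by \eqref{KU} and Lemma~\ref{lem1}. We insert these bounds in \eqref{main} and take the supremum over $n$ and $A$:
\begin{equation*}
\Ec(t,\delta)\le\Ec(0,\delta)+C\int_0^t\big[R\,\Ec(s,\delta)+\omega_L(\delta)+\Ec(s,1/L)+\varepsilon(L)\big]\,ds\,.
\end{equation*}
Let first $\delta\to0$ and then $L\to\infty$. We have $\Ec(0,0+)=0$, since $f_n(0)=f^{in}\in X_v$. By \eqref{bui}, Corollary~\ref{cor}, and dominated convergence,
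\begin{equation*}
\Ec(t,0+)\le C(R+1)\int_0^t\Ec(s,0+)\,ds\,.
\end{equation*}
Hence $\Ec(t,0+)=0$ by Gronwall's lemma.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{th1}]
The first two steps are valid under either \eqref{Ksub} or \eqref{Klin}.

\smallskip
\noindent\textbf{Step 1: the limit.} For $R>1$ we have $\int_R^\infty vf_n(t)\,dx\le\varrho/R$. Recall that $T$ is arbitrary. By Lemmas~\ref{lem1} and~\ref{lem3} and the Dunford--Pettis theorem, $(f_n(t))_{n\ge1}$ is thus relatively sequentially weakly compact in $X_v$ for every $t\ge0$.

If $|\phi|\le v$, then $|\zeta_\phi|\le(\beta+2)v(y)$ on $\Delta$ by \eqref{frag}. So \eqref{KU}, \eqref{weakn}, and Lemma~\ref{lem1} give
\begin{equation}\label{lip}
|M_\phi(f_n(t))-M_\phi(f_n(s))|\le C\left(|t-s|+\frac1n\right)\,,\qquad|\phi|\le v\,.
\end{equation}
Pass to a diagonal subsequence along which $f_n(t)$ converges weakly in $X_v$ for every rational $t\ge0$. By \eqref{lip}, $(M_\phi(f_n(t)))_n$ is then a Cauchy sequence for every $t\ge0$ and $|\phi|\le v$. Together with compactness, this shows that $f_n(t)$ has a weak limit $f(t)\in X_v^+$ for every $t\ge0$. Letting $n\to\infty$ in \eqref{lip} and taking the supremum over $\phi$, we get
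\begin{equation}\label{lipf}
\|f(t)-f(s)\|_{X_v}\le C|t-s|\,.
\end{equation}
For any $\phi\ge0$, testing with $\min\{\phi,k\}$ and letting $k\to\infty$ gives
\begin{equation}\label{lsc}
M_\phi(f(t))\le\liminf_{n\to\infty}M_\phi(f_n(t))\,.
\end{equation}
In particular, $M_U(f(t))\le C$ and $M_1(f(t))\le\varrho$.

\smallskip
\noindent\textbf{Step 2: the equation.} Let $|\phi|\le1$, so that $|\zeta_\phi|\le\beta+2$, and fix $s$ and $L>1$. Since $K$ is bounded on $\Delta_L$, the function $H:=\zeta_\phi K\mathbf{1}_{\Delta_L}$ is bounded, and $K_n=K$ on $\Delta_L$ for large $n$. The functions
\begin{equation*}
h_n(x):=\int_0^\infty H(x,y)f_n(s,y)\,dy
\end{equation*}
are uniformly bounded, vanish for $x>L$, and converge almost everywhere to $h(x):=\int_0^\infty H(x,y)f(s,y)\,dy$. By Egorov's theorem, the convergence is uniform outside a subset of $(0,L)$ of arbitrarily small measure. Lemma~\ref{lem3} with $R=L$ then gives $\int_0^\infty|h_n-h|f_n(s)\,dx\to0$. Consequently,
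\begin{equation*}
\I(H,f_n(s))=\int_0^\infty h_nf_n(s)\,dx\longrightarrow\int_0^\infty hf(s)\,dx=\I(H,f(s))\,.
\end{equation*}
The contribution of $\Delta\setminus\Delta_L$ to $\I(\zeta_\phi K_n,f_n(s))$ tends to zero as $L\to\infty$, uniformly in $n$. This follows from Corollary~\ref{cor} and from \eqref{out} and Lemma~\ref{lem3} with $R=2$. Its contribution to $\I(\zeta_\phi K,f(s))$ also tends to zero, because $\I(K,f(s))<\infty$. Hence
\begin{equation*}
\I(\zeta_\phi K_n,f_n(s))\longrightarrow\I(\zeta_\phi K,f(s))\,.
\end{equation*}
These quantities are bounded by $C$, so dominated convergence in \eqref{weakn} yields \eqref{weak}. Thus $f$ is a global weak solution, and (a) is proved.

\smallskip
\noindent\textbf{Step 3: mass and second moment.} Assume \eqref{Klin}. By \eqref{lsc}, the tail bound \eqref{tail} also holds for $f$. Since $x\le Lv(x)$ on $(0,L)$, weak convergence in $X_v$ now implies $M_1(f(t))=\lim_nM_1(f_n(t))=\varrho$. Similarly, by \eqref{lipf},
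\begin{equation*}
\|f(t)-f(s)\|_{X_1}\le CL|t-s|+\frac CLM_{\psi_L}(f^{in})\,,\qquad L>1\,,
\end{equation*}
so that $f\in C([0,\infty),X_1)$. This proves (b).

If $f^{in}\in X_2$, then Lemma~\ref{lem2} and \eqref{lsc} give $M_{\psi_L}(f(t))\le C(\varrho+M_2(f^{in}))$. Letting $L\to\infty$ proves (c) by monotone convergence.
\end{proof}

\section{Uniqueness}\label{sec4}

The following is the weighted $L^1$ argument of \cite[Section~4]{GiLa21}, which goes back to \cite{Stew90,EMRR05}, with its four cases merged into one.

\begin{proof}[Proof of Theorem~\ref{th2}]
Since $w(z)\le z+z^{-\alpha}\mathbf{1}_{(0,1)}(z)$, it follows from \eqref{mass} and \eqref{buniq} that, on $(0,\infty)^2$,
\begin{equation}\label{gain}
\begin{split}
Ew(x+y)+(1-E)\int_0^\infty w(z)b(z,x,y)\,dz&\le x+y+Bv(x+y)\\
&\le w(y)+(B+1)w(x)\,.
\end{split}
\end{equation}
Let $f$ and $g$ be two solutions as in the statement. Because $w\le w^2\le x^{-2\alpha}+x^2$, \eqref{K} and \eqref{gain} show that each term of $Qf$ and $Qg$ belongs to $L^\infty((0,T),X_w)$. By \eqref{weak}, $Z:=f-g$ therefore satisfies $Z(t)=\int_0^t(Qf-Qg)(s)\,ds$ in $X_w$. With $\Sigma:=\operatorname{sign}Z$, the chain rule and symmetry give
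\begin{equation*}
M_w(|Z(t)|)=\frac12\int_0^t\int_0^\infty\!\!\int_0^\infty(\zeta_{w\Sigma(s)}K)(x,y)\,(f+g)(s,x)\,Z(s,y)\,dydxds\,.
\end{equation*}
The last term of $\zeta_{w\Sigma(s)}(x,y)Z(s,y)$ equals $-w(y)|Z(s,y)|$ and cancels the term $w(y)$ in \eqref{gain}. Thus $\zeta_{w\Sigma(s)}(x,y)Z(s,y)\le(B+2)w(x)|Z(s,y)|$, and \eqref{K} gives
\begin{equation*}
M_w(|Z(t)|)\le\frac{k_1(B+2)}{2}\int_0^tM_{w^2}((f+g)(s))\,M_w(|Z(s)|)\,ds\,.
\end{equation*}
Hence $Z=0$ by Gronwall's lemma.
\end{proof}

\end{document}
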